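\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmAp}{Theorem A'}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathsf{dom}\,}
\newcommand{\interior}{\mathsf{int}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\MA}[1]{\mathcal{M}[#1]}

\begin{document}

\title[Foliations of constant Gauss-Kronecker curvature]{Foliations of constant Gauss-Kronecker curvature with Li-normalization: sharp conditions in all dimensions}
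\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n\geq2$ and $\alpha>0$, the convex cones $C$ such that all proper $C$-regular domains in $\A^{n+1}$ are foliated by complete hypersurfaces of constant Gauss-Kronecker curvature relative to Li's $\alpha$-normal field. The criterion is the divergence of an explicit integral of volumes. Under the exterior sphere condition it reduces to $\alpha\leq(n+2)/n^2$, which for $n=2$ is the range obtained by Nie and Seppi. We also find the optimal H\"older regularity of the boundary data which guarantees the foliation, both for arbitrary cones and for smooth strongly convex ones.
\end{abstract}

\maketitle

\section{Introduction}
Let $C\subset\R^{n+1}$ ($n\geq2$) be a proper convex cone containing the vertical vector $(0,\dots,0,1)$, and let $\Omega\subset\R^n$ be the horizontal section of its dual cone. Given $\alpha>0$, put $\gamma=\frac{n+2}{\alpha}$. Complete convex hypersurfaces of constant Gauss-Kronecker curvature relative to Li's $\alpha$-normal field are constructed in two steps \cite{LSC,WZ,NS}. One first takes the convex solution of
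\begin{equation}\label{eq_w}
\det\D^2w=(-w)^{-\gamma}\ \text{ in }\Omega,\qquad w|_{\pa\Omega}=0.
\end{equation}
Then, given $\lambda>0$ and $\phi:\pa\Omega\to\R\cup\{+\infty\}$, one considers the problem
\begin{equation}\label{eq_u}
\begin{cases}
\det\D^2u=\lambda(-w)^{-\gamma}\ \text{ in }\interior\dom u,\\
u|_{\pa\Omega}=\phi,\\
\|\D u(x)\|\to+\infty\ \text{ as $x$ tends to the boundary of }\dom u .
\end{cases}
\end{equation}
Here $\dom u=\{u<+\infty\}$, and a \emph{solution} is a lower semicontinuous convex function on $\overline\Omega$ which is smooth in $\interior\dom u$. The hypersurface is the graph of the Legendre transform $u^*$, and the last condition expresses its completeness.

We call $\phi$ \emph{admissible} if it is lower semicontinuous, convex on every segment in $\pa\Omega$, and $\dom\phi$ is not contained in a hyperplane. Such functions parametrize the proper $C$-regular domains in $\A^{n+1}$. We call $\phi$ \emph{solvable} if moreover \eqref{eq_u} has a solution for every $\lambda>0$.

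The main theorem of Nie and Seppi \cite[Thm.~A]{NS} says that every admissible $\phi$ is solvable if $n=2$, $\alpha\leq1$ and $\Omega$ satisfies the exterior circle condition. It extends the cases of Minkowski space \cite{BSS} and of $\alpha=1$ \cite{NS1}. For $n\geq3$, singular solutions of Pogorelov type occur \cite{BF}, and the existence result \cite[Thm.~B]{NS} requires $\phi$ to be continuous and touched from above by an affine function at every point.

\subsection*{Arbitrary regular domains}
Our first result replaces the three hypotheses of \cite[Thm.~A]{NS} by one necessary and sufficient condition. For a bounded convex domain $S$ and $x\in S$, let
$$
V_S(x):=|S\cap(2x-S)|
$$
be the volume of the \emph{Macbeath region} of $S$ at $x$. We write $V=V_\Omega$ and fix the exponents
$$
\kappa:=\frac{2\gamma}{n+\gamma},\qquad \eta:=\frac{n+1}{n+\gamma},\qquad \sigma:=\gamma\eta=\frac{n+1}{2}\,\kappa=n+1-n\eta .
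$$
Note that $\kappa<2$, that $\kappa=1$ for $\gamma=n$, and that $\sigma$ equals $1$, $2$, $n$ for $\gamma=1$, $\frac{2n}{n-1}$, $n^2$, respectively.

\begin{thmx}\label{thm_A}
Let $\Omega\subset\R^n$ ($n\geq2$) be a bounded convex domain, $e\in\Omega$ and $\gamma>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] every admissible $\phi$ is solvable;
\item[(b)] for every closed $n$-simplex $\Delta$ with vertices on $\pa\Omega$, Problem \eqref{eq_u} with $\phi=0$ on $\Delta\cap\pa\Omega$ and $\phi=+\infty$ elsewhere has a solution for some $\lambda>0$;
\item[(c)] for every $p\in\pa\Omega$,
\begin{equation}\label{eq_criterion}
\int_0^1 t^{n-1}\,V\big(p+t(e-p)\big)^{-\kappa}\,dt=+\infty .
\end{equation}
\end{enumerate}
These conditions imply $\gamma\geq n^2$. If $\Omega$ satisfies the exterior sphere condition (each point of $\pa\Omega$ lies on a sphere enclosing $\Omega$), they are equivalent to $\gamma\geq n^2$.
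\end{thmx}

For the geometric version, recall from \cite{NS} that a \emph{$(C,k)$-hypersurface} is a locally strongly convex graph of constant curvature $k$ whose $\alpha$-normal field takes values in a complete affine hypersphere with $\alpha$-normalization asymptotic to $\pa C$. We say that a $C$-regular domain $D$ is \emph{foliated} if, for each $k>0$, it is generated by a unique complete $(C,k)$-hypersurface $\Sigma_k$, and the $\Sigma_k$ are asymptotic to $\pa D$ and partition $D$.

\begin{thmAp}
All proper $C$-regular domains in $\A^{n+1}$ are foliated if and only if \eqref{eq_criterion} holds at every $p\in\pa\Omega$. Under the exterior sphere condition, this happens exactly when $\alpha\leq\frac{n+2}{n^2}$. If \eqref{eq_criterion} fails somewhere, then some $C$-regular simplicial cone is not generated by any complete $(C,k)$-hypersurface, for any $k$.
\end{thmAp}

The function on $D$ equal to $k^{-\frac{\gamma}{n(n+\gamma)}}$ on $\Sigma_k$ is moreover concave (Proposition \ref{prop_dirichlet}), which strengthens the convexity of $\log k$ obtained in \cite{NS}.

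\begin{remark*}[an example]
For $\Omega=\{\sum|x_i|^q<1\}$ with $q\geq2$, the volume in \eqref{eq_criterion} is $O(t^{1+(n-1)/q})$ by Clarkson's inequality, and it has this order at the points on the axes. Hence (c) reads $\kappa(1+\frac{n-1}{q})\geq n$. For $n=2$ this is $\alpha\leq2/q$. So the exterior circle condition is not necessary when $\alpha<1$, and strict convexity is not sufficient, as was expected in \cite[\S4]{NS}.
\end{remark*}

\subsection*{Boundary data of optimal regularity}
When \eqref{eq_criterion} fails, something must be assumed about $\phi$. For $0<\beta\leq2$, let $\C^\beta$ denote the restrictions to $\pa\Omega$ of functions on $\R^n$ which are locally $\C^{0,\beta}$ (if $\beta\leq1$) or $\C^{1,\beta-1}$ (if $\beta>1$). Put
$$
\beta(s):=\frac{2(n-1)}{n-2+s}.
$$

\begin{thmx}\label{thm_B}
Let $\Omega\subset\R^n$ be any bounded convex domain.
\begin{enumerate}
\item If $\gamma\geq n$, every admissible $\phi\in\C^{\beta(\kappa)}$ is solvable.
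\item Suppose that $\pa\Omega$ contains an open piece of a hyperplane. For any $\gamma>0$ and $\beta\in(0,2]$ with $\beta<\beta(\kappa)$, there is an admissible $\phi\in\C^\beta$ such that \eqref{eq_u} has no solution for any $\lambda$. If $\gamma<n$, one can take $\phi$ to be a quadratic polynomial.
\end{enumerate}
\end{thmx}

For the usual affine normal ($\alpha=1$), the optimal class is thus $\C^{1,1-2/n^2}$. The proof of (1) only uses the following one-sided property, with $\beta=\beta(\kappa)$: for each $p\in\pa\Omega$ there are an affine function $a$ and a constant $A\geq0$ such that
\begin{equation}\label{eq_H}
a(p)=\phi(p),\qquad \phi(x)\leq a(x)+A|x-p|^\beta\ \text{ on }\pa\Omega .
\end{equation}
The hypothesis of \cite[Thm.~B]{NS} is the case $A=0$, $\gamma>n$. We also deduce that a generic continuous admissible $\phi$ is solvable (Corollary \ref{cor_generic}). For the smooth domains considered in \cite{LSC,WZ}, less regularity is needed:

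\begin{thmx}\label{thm_C}
Suppose that $\pa\Omega$ is twice continuously differentiable with positive curvature, and let $1\leq\gamma<n^2$ and $0<\beta\leq 2$. Then every $\phi\in\C^\beta$ is solvable if and only if
$$
\beta\geq\beta(\sigma)\quad\text{when }\gamma\leq\tfrac{2n}{n-1},\qquad\qquad \beta>2\eta\quad\text{when }\gamma>\tfrac{2n}{n-1}.
$$
\end{thmx}

In Theorems \ref{thm_B}(1) and \ref{thm_C}, solvability again means that the corresponding domain is foliated.

\subsection*{A single regular domain}
Most of our counterexamples come from a test which applies to all $\Omega$, $\gamma$ and admissible $\phi$. Let $\psi$ be the convex envelope of $\phi$ and $U:=\interior\dom\psi$. If $\ell$ is an affine function supporting $\psi$ at a point of $\pa\Omega$, put
$$
S_h:=\{x\in U\mid\psi(x)-\ell(x)<h\},\qquad m_\ell(h):=\sup_{x\in S_h}\big(|w(x)|^{-\gamma}\,V_{S_h}(x)^2\big)^{1/n}.
$$
For $\gamma>n$, one may replace $|w|^{-\gamma}$ by $V^{-\kappa}$ (Lemma \ref{lem_w}), so that only volumes are involved.

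\begin{thmx}\label{thm_D}
\begin{enumerate}
\item If $\limsup_{h\to0}m_\ell(h)/h=+\infty$ for every such $\ell$, then $\phi$ is solvable.
\item If $\int_0^1m_\ell(h)\,|\log h|\,h^{-2}dh<+\infty$ for some such $\ell$, then \eqref{eq_u} has no solution for any $\lambda$.
\end{enumerate}
\end{thmx}

Unlike the previous theorems, this one is not an equivalence, and we do not close the logarithmic gap between its two conditions.

\subsection*{Related work}
Boundary estimates for \eqref{eq_w} on general convex domains are given in \cite{Le,CJ}. The closest recent work is that of Nie \cite{Nie}. He finds the threshold for infinite slope along a face on which the solution vanishes, when the right-hand side is a power of the distance to that face or of the solution. His results include the case $\phi=0$ of Theorem \ref{thm_B}(1). At a vertex, they give the analogue for pure powers of Theorem \ref{thm_point} below; the planar case is in \cite[\S8]{NS1}. The exponent $\beta(2)=2-\frac2n$ is the classical one for Pogorelov's example \cite{Urbas,C93}.

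\subsection*{Organization of the paper}
Section \ref{sec_w} estimates $w$. Section \ref{sec_dirichlet} reduces \eqref{eq_u} to a question about slopes at points of $\pa\Omega$. Theorem \ref{thm_A} is proved in Section \ref{sec_A}, Theorem \ref{thm_D} in Section \ref{sec_D}, and Theorems \ref{thm_B} and \ref{thm_C} in Section \ref{sec_BC}.

\section{Estimates for affine hyperspheres}\label{sec_w}
Throughout the paper,
$$
f:=|w|^{-\gamma},\qquad \mu:=f\,dx .
$$
Constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend on the fixed data, but not on running parameters such as $x,t,h,N,R$. When a point $p\in\pa\Omega$ is under study, we choose orthonormal coordinates $x=(x',x_n)$ with
\begin{equation}\label{eq_coord}
p=0,\qquad\Omega\subset\{x_n>0\}.
\end{equation}

By \cite[Thm.~1.1]{Le}, for every $\gamma>0$, Equation \eqref{eq_w} on a bounded convex domain $S$ has a unique convex solution $w_S=w_{S,\gamma}\in\C^0(\overline S)\cap\C^\infty(S)$, and
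\begin{equation}\label{eq_Le}
|w_S|\leq A(n,\gamma,\mathrm{diam}\,S)\,\dist(\cdot,\pa S)^{\frac{2}{n+\gamma}},
\end{equation}
with a constant that is bounded when the diameter is. The comparison principle holds for this equation \cite[Lemma 2.1]{Le}; in particular $|w_S|\leq|w|$ if $S\subset\Omega$. Since $|w|$ is positive and concave, we also have
\begin{equation}\label{eq_harnack}
f(x+z)\geq2^{-\gamma}f(x)\quad\text{whenever }x\pm z\in\Omega .
\end{equation}

The barrier in the next proof is a variant of the simplex barriers of \cite{CY,NS}; see also \cite{Nie}.

\begin{lemma}\label{lem_w}
For all $\gamma>0$ we have $|w_S|\geq c\,V_S^{2/(n+\gamma)}$. If $\gamma>n$, then
$$
|w_S|\leq A\,(\gamma-n)^{-\frac1{n+\gamma}}\,V_S^{\frac2{n+\gamma}} .
$$
The constants depend only on $n$ and $\gamma$, and $A$ stays bounded as $\gamma\downarrow n$. In particular, $f\lesssim V^{-\kappa}$ for all $\gamma$, and $f\asymp V^{-\kappa}$ for $\gamma>n$.
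\end{lemma}

\begin{proof}
Put $a=\frac2{n+\gamma}$. An affine map $T$ multiplies both $|w_S|$ and $V_S^a$ by $|\det T|^a$. By John's lemma, we may therefore work at the origin and assume $B_1\subset S\cap(-S)\subset B_{\sqrt n}$. The lower bound follows from $|w_S(0)|\geq|w_{B_1}(0)|$.

For any unit vector $\xi$, one of the points $\pm\sqrt n\,\xi$ is outside $S$. So there is $y$ with $y\cdot x<1$ on $S$ and $|y\cdot\xi|\geq n^{-1/2}$. Taking each time $\xi$ orthogonal to the vectors already found, we get $y_1,\dots,y_n$ with $J:=|\det(y_1,\dots,y_n)|\geq n^{-n/2}$ and $z_i:=1-y_i\cdot x>0$ on $S$.

Let $P=(z_1\cdots z_n)^a$. In the variables $z$, the Hessian of $-P$ has entries $aP(\delta_{ij}-a)/(z_iz_j)$. If $\gamma>n$, then $na<1$, so $-P$ is convex and
$$
\det\D^2_x(-P)=J^2a^n(1-na)\,P^{-\gamma}.
$$
By comparison, $|w_S|\leq\big(J^2a^n(1-na)\big)^{-1/(n+\gamma)}P$. Since $P(0)=1$, we are done.
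\end{proof}

\begin{lemma}\label{lem_f}
Assume \eqref{eq_coord} and let $e\in\Omega$.
\begin{enumerate}
\item If $\gamma=n$, then $f(te)\gtrsim V(te)^{-1}|\log t|^{-1/2}$ for small $t>0$.
\item Suppose that $\Omega$ lies in a ball tangent to $\{x_n=0\}$ at $0$. If $\gamma>1$, then $|w|\lesssim x_n^\eta$, so that $f\gtrsim x_n^{-\sigma}$. If $\gamma=1$, then $f\gtrsim(x_n|\log x_n|)^{-1}$ for small $x_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\geq\max(1,\sup|w|)$, then $w/A$ is a supersolution of \eqref{eq_w} for every exponent $\gamma'\geq\gamma$. Hence $|w|\leq A|w_{\Omega,\gamma'}|$.

For (1), apply Lemma \ref{lem_w} with $\gamma'=n+1/|\log t|$. Since $t^n\lesssim V(te)\lesssim 1$, this gives $|w(te)|\lesssim|\log t|^{1/(2n)}V(te)^{1/n}$.

For (2), we use the barrier $z=-(1-|x|^2)^\eta$ on the unit ball, as in \cite[\S6]{NS}. For $\gamma>1$ it is convex and
\begin{equation}\label{eq_ball}
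\det\D^2z=(2\eta)^n\big[1+(1-2\eta)|x|^2\big]|z|^{-\gamma}\geq(2\eta)^n(1-\eta)|z|^{-\gamma}.
\end{equation}
Transferring it to the given ball, we get $|w|\lesssim(1-\eta)^{-1/(n+\gamma)}x_n^\eta$, uniformly as $\gamma\downarrow1$. If $\gamma=1$, apply this bound with $\gamma'=1+1/|\log x_n|$.
\end{proof}

\section{Generalized solutions and Legendre transformation}\label{sec_dirichlet}
Let $\MA{v}$ be the Monge-Amp\`ere measure of a convex function $v$. We use the following standard facts \cite{Fi,Gu}.
\begin{itemize}
\item $\mathcal M$ is superadditive and weakly continuous under locally uniform convergence. Also, $\MA{\max(v_1,v_2)}\geq\MA{v_1}$ on $\{v_1\geq v_2\}$.
\item (Comparison.) If $\MA{v_1}\leq\MA{v_2}$ in a bounded convex domain and $\liminf(v_1-v_2)\geq0$ at the boundary, then $v_1\geq v_2$.
\item The Dirichlet problem for a finite measure is solvable on a ball with continuous data, and on any bounded convex domain with zero data.
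\item (Caffarelli \cite{C90a,C90b}.) Suppose that $\MA v$ has a smooth positive density in an open convex set. If the contact set of a supporting affine function is not a single point, it has no extreme point in that open set. If $v$ is strictly convex, it is smooth.
\end{itemize}

A convex function $v$ on a convex domain $S$ is extended to $\pa S$ by limits along segments, and by $+\infty$ outside $\overline S$. The extension is lower semicontinuous. We say that $v$ has \emph{finite slope} at $p\in\pa S$ if it has a supporting affine function at $p$. This holds if and only if $v(p)<+\infty$ and $v(p+t(e-p))-v(p)\geq-At$ for some $e\in S$, some $A$ and all small $t>0$. For smooth $v$, infinite slope on all of $\pa S$ is equivalent to gradient blowup \cite[\S4]{NS1}.

Fix an admissible $\phi$. Its convex envelope $\psi$ is the supremum of the affine functions below $\phi$. It equals $\phi$ on $\pa\Omega$ \cite[\S4]{NS1}. By Carath\'eodory's theorem and lower semicontinuity,
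\begin{equation}\label{eq_env}
\psi(x)=\min\Big\{\sum t_i\phi(p_i)\ \Big|\ x=\sum t_ip_i,\ \ p_i\in\pa\Omega,\ \ t_i>0,\ \ \sum t_i=1\Big\}.
\end{equation}
In particular, a convex function which is at most $\phi$ on $\pa\Omega$ is at most $\psi$. Call a convex function $v$ on $U=\interior\dom\psi$ a \emph{subsolution} if $v\leq\psi$ and $\MA v\geq\lambda\mu$. Let $u_\lambda$ be the supremum of all subsolutions.

The passage to geometry is provided by the following parts of \cite[Thm.~5.1]{NS}.
\begin{enumerate}
\item[(L1)] The proper $C$-regular domains are the strict epigraphs $D$ of the functions $\psi^*$.
\item[(L2)] Complete $(C,k)$-hypersurfaces exist only if $w$ has infinite slope on $\pa\Omega$. In that case, those generating $D$ are the graphs of $u^*$, where $u$ solves \eqref{eq_u} with $\lambda=k^{-\gamma/(n+\gamma)}$.
\item[(L3)] Such a graph is asymptotic to $\pa D$ if $\dom u=\dom\psi$ and $\psi-u\to0$ at $\pa U$.
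\item[(L4)] These graphs partition $D$ if the solutions equal $\psi$ outside $U$ and, at each $x\in U$, their value is a strictly increasing concave function of $-\log\lambda$ with range $(-\infty,\psi(x))$.
\end{enumerate}

Part (2) of the next proposition is what removes the restriction on the dimension. Infinite slope on $\pa\Omega$ rules out both interior singularities and finite slope on $\pa U\cap\Omega$.

\begin{proposition}\label{prop_dirichlet}
\begin{enumerate}
\item We have $\MA{u_\lambda}=\lambda\mu$ in $U$ and $\psi+\lambda^{1/n}w_U\leq u_\lambda\leq\psi$.
\item Problem \eqref{eq_u} has a solution if and only if $u_\lambda$ has infinite slope at every point of $\dom\phi$. In this case $u_\lambda$ is the only solution.
\item If $\phi$ is solvable and $w$ has infinite slope on $\pa\Omega$, then $D$ is foliated, and the function equal to $k^{-\frac{\gamma}{n(n+\gamma)}}$ on $\Sigma_k$ is concave.
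\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $\psi+\lambda^{1/n}w_U$ is a subsolution, which gives the inequalities. Subsolutions are stable under maxima, so $u_\lambda$ is an increasing limit of subsolutions, and is one itself. In a ball $B\Subset U$, replace $u_\lambda$ by the solution of $\MA v=\lambda\mu$ with the same values on $\pa B$. By comparison, the new function is at least $u_\lambda$, so it is convex. Its values on $\pa U$ are unchanged, so it is at most $\psi$ by \eqref{eq_env}. It is therefore a subsolution and equals $u_\lambda$.

(2) Suppose that $u_\lambda$ has infinite slope on $\dom\phi$. Let $\ell\leq u_\lambda$ be affine, with nonempty contact set $Z$. If $z\in Z\cap\pa U$, then $\ell(z)=\psi(z)$ by (1). Taking a minimizing combination for $z$ in \eqref{eq_env}, we get $\ell(p_i)=\phi(p_i)=u_\lambda(p_i)$, contrary to the assumption. Thus $u_\lambda$ has infinite slope on all of $\pa U$, and $Z$ is a compact convex subset of $U$. By Caffarelli's theorems, each such $Z$ is a point and $u_\lambda$ is smooth. So $u_\lambda$ solves \eqref{eq_u}.

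Conversely, let $u$ be a solution. We show that $u=u_\lambda$, adapting an argument from \cite[\S8]{NS}. Since $u\leq\psi$, the set $U':=\interior\dom u$ contains $U$. Let $S\subset\Omega$ be a convex domain containing $\overline{U'}\cap\Omega$. We claim that
\begin{equation}\label{eq_claim}
u\geq\psi+\lambda^{1/n}w_S\quad\text{on }\overline{U'} .
\end{equation}
Indeed, take an affine function $a\leq\phi$ and $s>\lambda^{1/n}$. The lower semicontinuous function $u-a-sw_S$ on $\overline{U'}$ is nonnegative at points of $\pa\Omega$. A negative minimum would thus be attained at some $x\in S$. Then $u$ has a supporting affine function at $x$, so $x\in U'$. There we get $\lambda f=\det\D^2u\geq s^n|w_S|^{-\gamma}\geq s^nf$, which is absurd. The claim follows.

Taking $S=\Omega$ in \eqref{eq_claim} shows that $U'=U$. Next take $S=\{x\in\Omega\mid\dist(x,U)<\delta\}$ and let $\delta\to0$. By \eqref{eq_Le}, $0\leq\psi-u\lesssim\dist(\cdot,\pa U)^{2/(n+\gamma)}$. Hence $u-u_\lambda\to0$ at $\pa U$, and $u=u_\lambda$ by comparison.

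(3) Put $u_0=\psi$. By Minkowski's determinant inequality, a convex combination of $u_{s_1^n}$ and $u_{s_2^n}$ is a subsolution for $\lambda=s^n$, where $s$ is the same combination of $s_1,s_2\geq0$. So $s\mapsto u_{s^n}(x)$ is concave.

We have $u_\lambda<\psi$ in $U$. Otherwise a tangent plane of $u_\lambda$ would touch $\psi$, and then by \eqref{eq_env} it would touch $u_\lambda$ on $\pa\Omega$. Together with (1), this shows that $u_{s^n}(x)$ decreases strictly from $\psi(x)$ to $-\infty$ for each $x\in U$. As $s$ is a convex function of $-\log\lambda$, (L2)--(L4) show that $D$ is foliated. Finally, $u_{s^n}^*(y)=\sup_x(x\cdot y-u_{s^n}(x))$ is jointly convex in $(y,s)$ and increasing in $s$. This says that $s=\lambda^{1/n}$ is a concave function on $D$.
\end{proof}

For $\phi=0$ we have $u_1=w$. So the assumption on $w$ in (3) holds whenever $\phi=0$ is solvable.

\section{Monge-Amp\`ere problem for arbitrary boundary data}\label{sec_A}
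Theorem \ref{thm_A} follows from a statement about one boundary point. Assume \eqref{eq_coord}, fix $e\in\Omega$ and put
$$
I(p):=\int_0^1t^{n-1}f(te)\,dt .
$$

\begin{theorem}\label{thm_point}
Let $\phi$ be admissible with $\phi(p)<+\infty$, and let $\lambda>0$.
\begin{enumerate}
\item If $I(p)=+\infty$, then $u_\lambda$ has infinite slope at $p$.
\item Suppose that $I(p)<+\infty$, that $\psi$ has finite slope at $p$, and that $U\subset\R_+K$ for some compact convex $K\subset\Omega$. Then $u_\lambda$ has finite slope at $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K\subset\Omega$ be compact and convex with nonempty interior, and put $\widehat K=\bigcup_{0<t\leq1}tK$. For $0<t\leq 1$, the function $x\mapsto|w(tx)|$ is positive and concave on $\Omega$. Hence $f(tx)\asymp f(te)$ for $x\in K$, uniformly in $t$. Integrating in polar coordinates gives
\begin{equation}\label{eq_mass}
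\mu(\widehat K)\asymp I(p).
\end{equation}

(1) Suppose that $\ell$ supports $u_\lambda$ at $0$, and put $v=u_\lambda-\ell$. Take a ball $B_{2r}(x_0)\Subset U$, on which $v\leq H$, say. By convexity, $0\leq v\leq tH$ on $B_{2tr}(tx_0)$. So all subgradients of $v$ on $\widehat K$, where $K=\overline B_r(x_0)$, have norm at most $H/r$. Therefore $\lambda\mu(\widehat K)=\MA v(\widehat K)<+\infty$, contradicting \eqref{eq_mass}.

(2) We may assume that $\psi\geq0=\psi(0)$, that $K$ has nonempty interior and, by \eqref{eq_mass}, that $e\in U$. Let $\Gamma=\interior\R_+K$, $h=\min_Kx_n$ and $S=\Gamma\cap\{x_n<h\}$. Since $S\subset\widehat K$, we have $\mu(S)<+\infty$. So there is a convex $z\in\C^0(\overline S)$ with $\MA z=\lambda\mu$ and $z|_{\pa S}=0$.

The set $P=\{y\mid y\cdot(x-e)\leq1\text{ for all }x\in\Gamma\}$ has positive volume, because $\overline\Gamma$ contains no line. For $y\in P$ and small $t$, the affine function
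$$
x\mapsto z(te)+t^{-1}|z(te)|\,y\cdot(x-te)
$$
is nonpositive on $\overline S$ and agrees with $z$ at $te$. Its gradient is therefore a subgradient of $z$ at some point of $S$. It follows that $(|z(te)|/t)^n|P|\leq\lambda\mu(S)$, that is, $|z(te)|\lesssim t$.

Now $u_\lambda=\psi\geq0$ on $\pa U$, and $u_\lambda$ is bounded below. For large $A$, we thus have $u_\lambda\geq z-Ax_n$ on the boundary of $U\cap\{x_n<h\}$. By lower semicontinuity and comparison, the same holds inside. Hence $u_\lambda(te)/t$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_A} and A']
At a boundary point nearest to $e$, the domain contains a tangent ball, so the volume in \eqref{eq_criterion} is $\gtrsim t^{(n+1)/2}$. Thus (c) forces $\sigma\geq n$, that is, $\gamma\geq n^2$. Under the exterior sphere condition, the volume is $\lesssim t^{(n+1)/2}$ at each boundary point, so $\gamma\geq n^2$ implies (c).

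If (c) holds, then $\gamma>n$, and $I(p)=+\infty$ for all $p$ by Lemma \ref{lem_w}. Theorem \ref{thm_point}(1) and Proposition \ref{prop_dirichlet} give (a). Clearly (a) implies (b).

Suppose that \eqref{eq_criterion} fails at $p=0$. Then $I(p)<+\infty$ by Lemma \ref{lem_w}. Choose linearly independent points $q_1,\dots,q_n\in\Omega$ with convex hull $K$. Let $\Delta$ be the simplex spanned by $0$ and the points where the rays $\R_+q_i$ leave $\Omega$. For the datum in (b), $\psi$ is $0$ on $\Delta$ and $+\infty$ elsewhere. By Theorem \ref{thm_point}(2) and Proposition \ref{prop_dirichlet}, there is no solution for any $\lambda$, so (b) fails.

The domain corresponding to this $\psi$ is a simplicial cone. Theorem A' now follows from (L1), (L2) and Proposition \ref{prop_dirichlet}(3).
\end{proof}

\section{Sections of the convex envelope}\label{sec_D}
We begin with a form of the usual bound for the volume of a section (compare \cite{C93,Mo}).

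\begin{lemma}\label{lem_vol}
Let $K=-K$ be a convex domain with $x+K\subset U$, and let $\ell$ be affine. If $0\leq u_\lambda-\ell\leq H$ on $x+K$, then $\lambda f(x)|K|^2\leq A(n,\gamma)H^n$.
\end{lemma}

\begin{proof}
The subgradients of $u_\lambda-\ell$ on $x+\frac12K$ lie in $2HK^\circ$, where $K^\circ$ is the polar body. By \eqref{eq_harnack}, $2^{-\gamma-n}\lambda f(x)|K|\leq(2H)^n|K^\circ|$. By John's lemma, $|K||K^\circ|$ is bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
(1) If $\phi$ is not solvable, some $u_\lambda$ has a supporting affine function $\ell$ at a point of $\dom\phi$. Then $\ell$ supports $\psi$ there, and $0\leq u_\lambda-\ell<h$ on $S_h$. Applying Lemma \ref{lem_vol} to the Macbeath regions of $S_h$ gives $m_\ell(h)\lesssim h$.

(2) Let $\ell$ support $\psi$ at $p$, assume \eqref{eq_coord}, and put $G=\psi-\ell\geq0$. Since $m_\ell(h)\to0$, the convex set $\{G=0\}$ has empty interior, hence measure zero. We construct a subsolution as a sum, with one term for each shell $\{h\leq G<2h\}$, where $h=2^{-j}$.

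Let $S=S_{8h}$ and $b=w_{S,\gamma+n}$. Lemma \ref{lem_w} gives
$$
f\leq|w_{S,\gamma}|^{-\gamma}\lesssim V_S^{-\kappa}\lesssim V_S^{-\frac{2(\gamma+n)}{\gamma+2n}}\asymp\det\D^2b\asymp|b|^nV_S^{-2}.
$$
With $\eps=m_\ell(8h)+h^2$, we also have $f\leq\eps^nV_S^{-2}$ on $S$. The function $z=-\eps\log(1-b/\eps)$ is a convex increasing function of $b$. So it is convex, and
$$
\det\D^2z\geq\Big(\frac{\eps}{\eps+|b|}\Big)^n\det\D^2b\gtrsim\min(\eps,|b|)^n\,V_S^{-2}\gtrsim f .
$$
Write this as $\det\D^2z\geq cf$, with $c>0$ independent of $h$. Moreover,
$$
-\delta_h\leq z\leq0,\qquad\text{where }\ \delta_h:=\eps\log\big(1+h^{-2}\sup|w_{\Omega,\gamma+n}|\big).
$$
As $m_\ell$ is nondecreasing, the hypothesis implies $\sum_h\delta_h/h<+\infty$. On $S$, define
$$
v_h=\max\Big\{0,\ \ z+\frac{2\delta_h}{h}G,\ \ \delta_h\Big(\frac{3G}h-5\Big)\Big\}.
$$
The third entry is the largest where $G>5h$, so it extends $v_h$ to a convex function on $U$. The second entry is the largest on the shell $\{h\leq G<2h\}$, so $\MA{v_h}\geq c\mu$ there. Also $0\leq v_h\leq3\delta_hG/h$ on $U$.

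Given $\lambda$, let $B=(\lambda/c)^{1/n}$ and choose a dyadic $h_0$ with $3B\sum_{h\leq h_0}\delta_h/h\leq\frac12$. Since $w\to0$ uniformly as $x_n\to0$, there is $A>0$ such that $\lambda^{1/n}w+\frac12G+Ax_n>0$ on $\{G\geq h_0\}$. The convex function
$$
v=\max\big\{0,\ \lambda^{1/n}w+\tfrac12G+Ax_n\big\}+B\sum_{h\leq h_0}v_h
$$
then satisfies $\MA v\geq\lambda\mu$ and $0\leq v\leq G+Ax_n$ on $U$. Thus $\ell+v-Ax_n$ is a subsolution, and $\ell-Ax_n$ supports $u_\lambda$ at $p$. Proposition \ref{prop_dirichlet}(2) concludes the proof.
\end{proof}

\section{Monge-Amp\`ere problem for H\"older boundary data}\label{sec_BC}

\subsection*{Consequences of finite slope}
The existence statements are proved by contradiction. Assume \eqref{eq_coord}, and suppose that $\phi$ satisfies \eqref{eq_H} at $p=0$ while $u_\lambda$ has finite slope there. Note that $U=\Omega$. Fix $e\in\Omega$.

The directional derivative of $u_\lambda$ at $0$ is a finite, convex, homogeneous function on the open cone over $\Omega$. Taking a subgradient of it at $e$, we get an affine $\ell$ such that $v:=u_\lambda-\ell$ satisfies
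$$
v\geq0,\qquad v(0)=0,\qquad v(te)=o(t).
$$

Write $x\in\Omega$ as $(1-s)y+se$, with $y\in\pa\Omega$ and $0\leq s\leq1$. Then $s\lesssim x_n$ and $|y|\lesssim|x|$. By convexity and \eqref{eq_H}, there are a linear form $b$ and a constant $A$ such that
\begin{equation}\label{eq_upper}
0\leq v(x)\leq b(x)+A|x|^\beta\quad\text{in }\Omega .
\end{equation}
If $\beta>1$, scaling towards $0$ shows that $b\geq0$ on $\Omega$. For any $\beta$, adding \eqref{eq_upper} at two points $te\pm z$ gives
\begin{equation}\label{eq_sym}
v\lesssim t+(t+r)^\beta\ \text{ on }te+K,\qquad\text{if }K=-K\subset B_r\text{ and }te+K\subset\Omega .
\end{equation}

The next lemma uses $v(te)=o(t)$ to lengthen a section, as in \cite{C93,Mo}. This is what allows us to reach the critical exponents.

\begin{lemma}\label{lem_stretch}
Let $\beta\geq1$, let $N\geq1$ be an integer, and let $h>0$ be small depending on $N$. If $K=-K\subset B_{h^{1/\beta}}$ is a convex domain with $he+K\subset\Omega$, then $N^2f(Nhe)|K|^2\lesssim h^n$, with a constant independent of $N$.
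\end{lemma}

\begin{proof}
By \eqref{eq_sym}, $v\lesssim h$ on $he+K$. For small $h$, we have $v\leq h$ on the segment $T=[0,(4N-2)he]$. Hence $v\lesssim h$ on $\frac12(he+K)+\frac12T$, which is a convex subdomain of $\Omega$ symmetric about $Nhe$. Since $K\subset\{|x_n|<h\,x_n(e)\}$, this domain contains $N$ disjoint translates of $\frac12K$. Now apply Lemma \ref{lem_vol}.
\end{proof}

In the borderline cases we use barriers, through the following principle.
\begin{enumerate}
\item[(P)] Let $W\subset\Omega$ be open and $Z$ be smooth on $W$. Suppose that $\limsup(v-Z)\leq0$ at $\pa W$, and that $\det\D^2Z<\lambda f$ wherever $\D^2Z\geq0$. Then $Z\geq v\geq0$ on $W$.
\end{enumerate}
Indeed, at an interior maximum of $v-Z$, convexity of $v$ gives $\D^2Z\geq0$. We would also have $\det\D^2Z\geq\lambda f$ there, because generalized solutions are viscosity solutions \cite[\S1.3]{Gu}. To check the hypothesis we use Hadamard's inequality: if $\D^2Z\geq0$, its determinant is at most the product of the second derivatives along the vectors of any basis of determinant $1$.

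\begin{lemma}\label{lem_model}
Let $(y,z,t)\in\R^{n-1-j}\times\R^j\times\R$ be linear coordinates, where $0\leq j\leq n-1$. Suppose that $W=\{0<t<t_0,\ |y|^2/t+|z|^2<t\}$ lies in $\Omega$, with $t_0$ small. Then the inequalities $v\lesssim t$ and $f\gtrsim t^{j-n}/|\log t|$ cannot both hold on $W$.
\end{lemma}

\begin{proof}
Suppose they do. Put $g(t)=(\log|\log t|)^{1/n}$ and
$$
Z=At+\delta g(t)\Big(\frac{|y|^2}t+|z|^2-t\Big).
$$
The second derivatives of $Z$ along the $y$- and $z$-axes are $2\delta g/t$ and $2\delta g$. Along the vector $(y/t,0,1)$, the quantities $y/t$ and $z$ are constant. So the second derivative in that direction is at most
$$
2\delta(|g'|+t|g''|)\lesssim\frac{\delta g^{1-n}}{t|\log t|}.
$$
Hence $\det\D^2Z\lesssim\delta^nt^{j-n}/|\log t|$ wherever $\D^2Z\geq0$. For $\delta$ small and $A$ large, (P) applies; note that $v$ and $Z$ both tend to $0$ at the origin. But $Z(0,0,t)=(A-\delta g(t))t$ is negative for small $t$.
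\end{proof}

\subsection*{Arbitrary convex domains}
Let $K_t=(\Omega-te)\cap(te-\Omega)$, so that $|K_t|=V(te)$. Let $E_t$ be an ellipsoid centered at $0$ with $E_t\subset K_t\subset\sqrt n\,E_t$, and let $a_1\leq\dots\leq a_n$ be its semi-axes. Since $t\Omega\subset\Omega\subset\{x_n>0\}$, we have
$$
a_1\asymp t,\qquad a_n\lesssim1,\qquad V(te)\asymp a_1\cdots a_n .
$$

\begin{proof}[Proof of Theorem \ref{thm_B}(1)]
By Proposition \ref{prop_dirichlet}, it suffices to reach a contradiction in the above setting, with $\beta=\beta(\kappa)\in(1,2]$.

\emph{Case $\gamma>n$.} Here $1<\kappa<2$. Fix $N$, and put $t=Nh$ and $r=h^{1/\beta}$. Let $K$ be the ellipsoid with the same axes as $E_t$ and semi-axes $\min(a_i/N,r)$. Then $he+K\subset\frac1N(te+E_t)\subset\Omega$. Lemmas \ref{lem_stretch} and \ref{lem_w} give
$$
h^n\gtrsim N^2\prod_{i=1}^na_i^{-\kappa}\min(a_i/N,r)^2 .
$$
The factor with $i=1$ is $\gtrsim N^{-\kappa}h^{2-\kappa}$. Each other factor is $\gtrsim\min(N^{-\kappa}h^{2-\kappa},r^2)$. This minimum is $r^2$ for small $h$, because $2/\beta>1>2-\kappa$. Therefore
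$$
h^n\gtrsim N^{2-\kappa}h^{2-\kappa+2(n-1)/\beta}=N^{2-\kappa}h^n,
$$
which is false for large $N$.

\emph{Case $\gamma=n$.} Here $\beta=2$. Let $t$ be small and $L=|\log t|$. Apply \eqref{eq_sym} and Lemma \ref{lem_vol} to the ellipsoid with the axes of $E_t$ and semi-axes $\min(a_i,\sqrt t)$. With Lemma \ref{lem_f}(1), this yields
$$
\prod_{i=1}^n\min(a_i/t,\,1/a_i)\lesssim L^{1/2}.
$$
Every factor is $\gtrsim1$. Call $a_i$ \emph{long} if $a_i>\sqrt t$, and \emph{short} otherwise. Let $\Pi_t$ be the span of the long axes and $j$ its dimension. Then the long semi-axes are $\gtrsim L^{-1/2}$, the short ones are $\lesssim tL^{1/2}$, and the product of the short ones is $\lesssim t^{n-j}L^{1/2}$. Using Lemma \ref{lem_f}(1) again, we get
\begin{equation}\label{eq_flog}
f(te)\gtrsim t^{j-n}/L .
\end{equation}

For $t/2\leq t'\leq t\leq\frac12$, convexity gives $\frac12K_t\subset K_{t'}\subset2K_t$. So each unit vector of $\Pi_t$ is within $O(tL)$ of $\Pi_{t'}$, and conversely. Thus $j$ is constant for small $t$. Summing over dyadic scales, we find a subspace $\Pi$ whose angle with $\Pi_t$ is $O(tL)$.

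A vector $z\in\Pi$ with $|z|\leq\sqrt t$ is within $O(t^{3/2}L)=o(t)$ of $\Pi_t$, so it lies in $\frac12K_t$ for small $t$. Hence, for some $c>0$,
$$
\{z\in\Pi\mid|z|\leq\sqrt t\}+B_{ct}\subset K_t .
$$
In particular, any linear form which is nonnegative on $\Omega$ vanishes on $\Pi$. This applies to $b$ and to $x_n$, so $e\notin\Pi$. Write $x=y+z+te$, with $z\in\Pi$ and $y$ in a complement of $\Pi\oplus\R e$. After rescaling the $y$-coordinates, each slice of the set $W$ of Lemma \ref{lem_model} lies in $te+K_t$. On $W$, we have $v\lesssim t$ by \eqref{eq_upper}, and $f\gtrsim t^{j-n}/L$ by \eqref{eq_flog} and \eqref{eq_harnack}. This contradicts Lemma \ref{lem_model}.
\end{proof}

Sharpness comes from the following consequence of Theorem \ref{thm_D}. Here $d=\dist(\cdot,\pa\Omega)$.

\begin{lemma}\label{lem_counter}
Assume \eqref{eq_coord} and suppose that $f\lesssim d^{-s}$ near $0$, where $0<s\leq2$. If $1\leq\beta<\beta(s)$, then \eqref{eq_u} with $\phi=|x|^\beta$ has no solution for any $\lambda$.
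\end{lemma}

\begin{proof}
Since $|x|^\beta$ is convex, $\phi$ is admissible and $\psi\geq|x|^\beta$. For $\ell=-x_n$, we have $S_h\subset\{|x|<h^{1/\beta},\ x_n<h\}$. So at any $x\in S_h$, we have $d<h$ and $V_{S_h}\lesssim d\,h^{(n-1)/\beta}$. For small $h$, it follows that
$$
m_\ell(h)^n\lesssim h^{2-s+2(n-1)/\beta}.
$$
The exponent exceeds $n$, so Theorem \ref{thm_D}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}(2)]
Near an interior point of the flat piece, $V\gtrsim d$. So $f\lesssim d^{-\kappa}$ by Lemma \ref{lem_w}. Since $\beta(\kappa)>1$, Lemma \ref{lem_counter} applies with the exponent $\max(\beta,1)$. If $\gamma<n$, then $\beta(\kappa)>2$ and we may take $\phi=|x|^2$.
\end{proof}

\begin{corollary}\label{cor_generic}
Let $\Omega$ be any bounded convex domain and $\gamma\geq n$. In the complete metric space of real-valued continuous admissible functions with the uniform distance, the solvable ones form a dense $G_\delta$ set.
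\end{corollary}

\begin{proof}
For an integer $i\geq1$, let $F_i$ be the set of $\phi$ such that $u_{1/i}$ has a subgradient of norm at most $i$ at some point of $\pa\Omega$. By its definition, $u_\lambda$ is $1$-Lipschitz in $\phi$ for the uniform distance, so $F_i$ is closed. Since $u_\lambda$ decreases with $\lambda$, the union of the $F_i$ is the set of non-solvable data. Finally, by compactness, $\phi$ is a uniform limit of maxima of finitely many affine functions. Mollifying these gives solvable data, by Theorem \ref{thm_B}.
\end{proof}

\subsection*{Domains with positive curvature}

\begin{proof}[Proof of Theorem \ref{thm_C}]
The domain has interior and exterior tangent balls of uniform radii. Hence $V\asymp d^{(n+1)/2}$, and $f\lesssim d^{-\sigma}$ by Lemma \ref{lem_w}. In the coordinates \eqref{eq_coord}, we have $x_n\gtrsim|x|^2$ on $\Omega$. For some $c_0>0$, the set
$$
\Omega_0:=\{|x'|^2<c_0x_n,\ x_n<c_0\}
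$$
lies in $\Omega$, and $d\gtrsim x_n$ on it. Recall that $1\leq\sigma<n$.

\emph{Sufficiency.} Suppose as before that $u_\lambda$ has finite slope at $0$, and take $e$ on the $x_n$-axis. If $\sigma\leq2$, we may assume $\beta=\beta(\sigma)\in(1,2]$. Then the form $b$ in \eqref{eq_upper} is a multiple of $x_n$. Lower bounds for $f$ are given by Lemma \ref{lem_f}(2). There are four cases.

If $\sigma=1$, then $\beta=2$ and $v\lesssim x_n$. This contradicts Lemma \ref{lem_model} with $j=n-1$.

If $1<\sigma<2$, apply Lemma \ref{lem_stretch} to $K=\{|x'|<ch^{1/\beta},\ |x_n|<ch\}$ with $c$ small. We get $h^n\gtrsim N^{2-\sigma}h^{2-\sigma+2(n-1)/\beta}=N^{2-\sigma}h^n$, which is false for large $N$.

If $\sigma=2$, then $\beta=2-\frac2n$. For small $R$, put $t_1=R^2/c_0$, $h=R^\beta$ and $\Lambda=\log(h/t_1)$. Note that $\Lambda\to+\infty$ as $R\to0$. On the cylinder $W=\{|x'|<R,\ t_1<x_n<h\}\subset\Omega_0$, we have $v\leq H$ for some $H\asymp h$. Put
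$$
g(t)=\frac{\log(t/t_1)}\Lambda-\frac{t-t_1}{h-t_1},\qquad Z=H-8H\,g(x_n)\Big(1-\frac{|x'|^2}{R^2}\Big).
$$
Then $0\leq g\leq1$ on $[t_1,h]$, and $Z=H$ on $\pa W$. Wherever $\D^2Z\geq0$,
$$
\det\D^2Z\lesssim H^nR^{2-2n}\Lambda^{-1}x_n^{-2}\lesssim\Lambda^{-1}f .
$$
So (P) applies for small $R$. But $g(\sqrt{t_1h})\geq\frac14$, so $Z$ takes a negative value, a contradiction.

If $\sigma>2$, apply \eqref{eq_sym} and Lemma \ref{lem_vol} to $K_t$, whose diameter is $O(\sqrt t)$. We get $t^{n\eta}=t^{n+1-\sigma}\lesssim(t+t^{\beta/2})^n$. This is false for small $t$, since $\eta<\beta/2\leq1$.

\emph{Necessity.} For $\sigma\leq2$, use Lemma \ref{lem_counter} with $s=\sigma$ and the exponent $\max(\beta,1)$.

For $2<\sigma<n$, we use a variant of Pogorelov's example (compare \cite{BF}). Put $q=2-\frac2n$, $r=\frac{\sigma-2}n$ and
$$
z=|x'|^q\,x_n^{-r}.
$$
We have $r>0$ and $q-r-1=\frac{n-\sigma}n>0$. Off the axis, the Hessian of $z$ has $n-2$ eigenvalues $qz/|x'|^2$. The remaining $2\times2$ block has positive diagonal and determinant $qr(q-r-1)z^2/(|x'|x_n)^2$. So $z$ is convex on $\{x_n>0\}$, and off the axis
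$$
\det\D^2z=q^{n-1}r(q-r-1)\,x_n^{-\sigma}.
$$
Thus $\MA z\gtrsim\mu$ on $\Omega_0$. Since $q-2r=2\eta$, we have $z\lesssim|x|^{2\eta}$ on $\Omega$, and $z+x_n\gtrsim x_n^\eta\gtrsim|w|$ on $\Omega\setminus\Omega_0$. For large $A$, the convex function
$$
\tilde z=Az+\max\{0,\ w+Az+Ax_n\}-Ax_n
$$
therefore satisfies $\MA{\tilde z}\geq\mu$ and $-Ax_n\leq\tilde z\leq2Az\lesssim|x|^{2\eta}$ on $\Omega$. For small $\lambda$, $\lambda^{1/n}\tilde z$ is a subsolution for $\phi=|x|^{2\eta}\in\C^{2\eta}$. Then $u_\lambda$ has finite slope at $0$, so $\phi$ is not solvable.
\end{proof}

\begin{remark}
(1) At a flat point, and for $\gamma\geq n$, the datum $|x|^{\beta(\kappa)}$ is solvable by Theorem \ref{thm_B}, although the proof of Lemma \ref{lem_counter} gives $m_\ell(h)\lesssim h$. So the condition in Theorem \ref{thm_D}(1) is not necessary.

(2) For $\phi=0$ and $\gamma=1$, Theorem \ref{thm_C} says that $w$ has infinite slope. The endpoint $\gamma=1$ should therefore be excluded from \cite[Thm.~6.1(3)]{NS}. At this value the bracket in \eqref{eq_ball} vanishes on the boundary, so the barrier used there is not a subsolution. We have not used that statement.
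\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} F.~Bonsante and F.~Fillastre, \emph{The equivariant Minkowski problem in Minkowski space}, Ann. Inst. Fourier 67 (2017).
\bibitem{BSS} F.~Bonsante, A.~Seppi and P.~Smillie, \emph{Entire surfaces of constant curvature in Minkowski 3-space}, Math. Ann. 374 (2019).
\bibitem{C90a} L.~A.~Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).
\bibitem{C90b} L.~A.~Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990).
\bibitem{C93} L.~A.~Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations 18 (1993).
\bibitem{CJ} R.~Chen and H.~Jian, \emph{The anisotropic convexity of domains and the boundary estimate for two Monge-Amp\`ere equations}, arXiv:2310.09034.
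\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the regularity of the Monge-Amp\`ere equation $\det(\pa^2u/\pa x_i\pa x_j)=F(x,u)$}, Comm. Pure Appl. Math. 30 (1977).
\bibitem{Fi} A.~Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.
\bibitem{Gu} C.~E.~Guti\'errez, \emph{The Monge-Amp\`ere equation}, 2nd ed., Birkh\"auser, 2016.
\bibitem{Le} N.~Q.~Le, \emph{Optimal boundary regularity for some singular Monge-Amp\`ere equations on bounded convex domains}, arXiv:2104.10056.
\bibitem{LSC} A.-M.~Li, U.~Simon and B.~Chen, \emph{A two-step Monge-Amp\`ere procedure for solving a fourth order PDE for affine hypersurfaces with constant curvature}, J. Reine Angew. Math. 487 (1997).
\bibitem{Mo} C.~Mooney, \emph{Partial regularity for singular solutions to the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015).
\bibitem{Nie} X.~Nie, \emph{(In)finiteness of slopes for Monge-Amp\`ere equations at flat boundary pieces}, arXiv:2610.12165.
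\bibitem{NS1} X.~Nie and A.~Seppi, \emph{Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space}, arXiv:1903.08139.
\bibitem{NS} X.~Nie and A.~Seppi, \emph{Hypersurfaces of constant Gauss-Kronecker curvature with Li-normalization in affine space}, Calc. Var. Partial Differential Equations 62 (2023). Numbering refers to the arXiv version of November 2021.
\bibitem{Urbas} J.~Urbas, \emph{Regularity of generalized solutions of Monge-Amp\`ere equations}, Math. Z. 197 (1988).
\bibitem{WZ} Y.~Wu and G.~Zhao, \emph{Hypersurfaces with Li-normalization and prescribed Gauss-Kronecker curvature}, Results Math. 59 (2011).
\end{thebibliography}

\end{document}
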